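# A Smooth Pseudoconvex Domain Whose Algebra Is Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bounded pseudoconvex domain $D\subset\mathbb C^2$ with $C^\infty$ boundary such that $A(D)$ is isomorphic to Pełczyński's universal space. Thus every separable Banach space with the bounded approximation property is isomorphic to a complemented subspace of $A(D)$. In particular, $A(D)$ has neither the Pełczyński property nor the Dunford–Pettis property, and its dual is not weakly sequentially complete. The domain is starlike, has Catlin's property (P), and is strictly pseudoconvex off a peak set of Hausdorff dimension two. This dimension cannot be lowered.

## 1. Introduction and Background

All Banach spaces in this paper are complex. A space has the *Pełczyński property* [19] if every operator on it that is not weakly compact is an isomorphism on a copy of $c_0$. It has the *Dunford–Pettis property* if every weakly compact operator on it takes weakly null sequences to norm null sequences. The first property passes to quotients and forces the dual to be weakly sequentially complete. Both pass to complemented subspaces, so a complemented copy of $\ell^1$ rules out the first and a complemented copy of $\ell^2$ rules out the second.

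For a bounded domain $D\subset\mathbb C^n$, let $A(D)$ be the algebra of continuous functions on $\overline D$ that are holomorphic in $D$. For a compact set $K\subset \mathbb C^n$, let $P(K)$ be the closure of the polynomials in $C(K)$. Bourgain [4], [5] established both properties for the ball and polydisk algebras. They also hold for $R(K)$ and $A(K)$ on every compact planar set, and for $A(D)$ on every strictly pseudoconvex domain with $C^2$ boundary [8], [22].

These last results are explained by the notion of tightness, due to Cole and Gamelin [10]. A closed subspace $A\subseteq C(K)$ is *tight* if the operator
$$S_g:A\to C(K)/A,\qquad S_gf=fg+A,$$
is weakly compact for every $g\in C(K)$. It is *strongly tight* if every $S_g$ is compact. Saccone [23] proved that tight subspaces have the Pełczyński property, and strongly tight subspaces have the Dunford–Pettis property by [5]. The algebra $A(D)$ is strongly tight whenever $\bar\partial$ can be solved on $D$ with Hölder estimates.

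For general uniform algebras there is no such theory. Milne [18] showed that every Banach space $X$ is complemented in a uniform algebra, which lives on the unit ball of $X^*$. Saccone remarked in [23] that he knew of no uniform algebra on a compact subset of Euclidean space without the Pełczyński property. It is natural to ask how far the positive results reach, and above all whether they hold on every smoothly bounded pseudoconvex domain.

Uniform estimates for $\bar\partial$ can fail on such domains, by examples of Sibony [24] in $\mathbb C^3$ and of Berndtsson [3] and Fornæss and Sibony [11] in $\mathbb C^2$. That failure does not decide the Banach space question. The bidisk algebra, for example, is not tight and yet has both properties.

Our main result, Theorem 3.1, is that Milne's phenomenon occurs on smooth pseudoconvex domains in $\mathbb C^2$. Every Banach space with a monotone basis is $(1+\varepsilon)$-isomorphic to a $(1+\varepsilon)$-complemented subspace of $A(D)$ for such a domain. In Theorem 4.1 we deduce that **a single smoothly bounded pseudoconvex domain $D\subset\mathbb C^2$ has $A(D)$ isomorphic to Pełczyński's universal space.** We have not found in the literature a smoothly bounded pseudoconvex domain whose algebra fails either of the two properties.

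By the usual standards the domain is well behaved. It is starlike, its closure is polynomially convex, and almost every boundary point is strictly pseudoconvex. It also has Catlin's *property (P)*: for every $L>0$ there is a smooth function near $\partial D$, with values in $[0,1]$, whose complex Hessian is at least $L$ on $\partial D$. Hence $\partial D$ contains no analytic disk, the $\bar\partial$-Neumann operator is compact, and all Hankel operators with symbols in $C(\overline D)$ are compact on the Bergman space [6], [26]. So the $L^2$ analogue of strong tightness holds. In $\mathbb C^3$, Yu [27] showed that property (P) does not make every boundary point a peak point.

The proof has two parts. In Section 2 we repeatedly adjoin a logarithm $t$ of a polynomial $R(z)$ to a Riemann surface, and we consider the function $\xi=ce^{-t/M}$. For large $M$ the new surface consists of many horizontal sheets on which $|\xi|$ is close to $c$, together with nearly vertical pieces over the zeros of $R$. The sheets tie the vertical pieces together. As a result, bounded holomorphic functions on the surface behave, after averaging, like functions of one more complex variable. Iterating, we imitate the unit ball of $X^*$ well enough to carry over Milne's projection.

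In Section 3 all the logarithms are stored in the single function $w=\exp(-\sum t_k/n_k)$. The integers $n_k$ are chosen last and may grow as fast as we like. This places the construction inside a $C^\infty$ pseudoconvex hypersurface. Section 4 identifies the Banach space $A(D)$. Section 5 notes that a smaller set of weakly pseudoconvex points would force strong tightness.

Several ingredients come from earlier work. Iterated extensions with averaging operators go back to Cole [9]. Izzo [15] replaced roots by truncated logarithms to construct a nontrivial algebra that is Dirichlet on its maximal ideal space, and he showed that two generators suffice for it. Rapidly convergent sums of subharmonic weights are the basis of the examples in [3] and [11], and the use of a perforated disk to obtain property (P) follows Sibony [25]. The main new ingredient is Proposition 2.5, which transfers a vector-valued projection through each extension with almost no loss of norm.

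## 2. Logarithmic Extensions

Throughout this section $X$ has a normalized monotone basis $(e_k)$ with coefficient functionals $(e_k^*)$. Let $X_0$ be the linear span of the $e_k$. For $k\ge0$ let $E_k$ be the linear span of $\{e_j^*:j>k\}$. Monotonicity gives $\|e_k^*\|\le2$ and
$$\|\zeta\|\le\|\zeta+\eta\|,\qquad \|\eta\|\le2\|\zeta+\eta\|\qquad(\zeta\in\operatorname{sp}\{e_1^*,\dots,e_k^*\},\ \eta\in E_k).\tag{2.1}$$
It also shows that the unit ball of $E_0$ norms $X_0$.

Let $\Lambda_\nu$ be the set of centers of dyadic squares of side $2^{-\nu}$ that have modulus less than $2$.

**Theorem 2.1.** *Let $\varepsilon>0$. There are integers $\nu_k\to\infty$, nonconstant polynomials $R_k$ vanishing on $\Lambda_{\nu_k}$, and positive numbers $c_k,M_k,T_k$ with the following property. Let $Y$ be the compact set of sequences $(z,t_1,t_2,\dots)$ such that $|z|\le1$ and, for every $k$,*
$$e^{t_k}=R_k(z),\quad |t_k|\le T_k,\quad \operatorname{dist}(z,\Lambda_{\nu_k})\ge\tfrac12 16^{-\nu_k},\quad \Big\|\sum_{j\le k}c_je^{-t_j/M_j}e_j^*\Big\|\le1.\tag{2.2}$$
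*Let $A$ be the uniform algebra on $Y$ generated by the coordinates. Then there are operators $J:X\to A$ and $\Pi:A\to X$ with $\Pi J=I$, $\|J\|\le1$ and $\|\Pi\|\le1+\varepsilon$.*

We need three lemmas. The first is a form of Mittag-Leffler summation for functions that are defined only on a long piece of a logarithmic covering. Fix $0<\delta<1$ and put $r=\delta/2$. For $|a|\le1$ let
$$B_a=\{(\xi,s)\in\mathbb C^2:\ |\xi-\lambda a|<\delta\text{ and }|s-\lambda|<\delta\text{ for some }\lambda\in[0,1]\}.$$
For $0<c<r/e$ and a positive integer $N$, put $x_c=\log(r/c)>1$ and
$$\Sigma_a=\{(\omega,s):\ \operatorname{Re}\omega>1,\ |\operatorname{Im}\omega|<4\pi N,\ (ce^\omega,s)\in B_a\}.$$
For $f$ holomorphic on $\Sigma_a$ and $m,l\ge0$, define
$$\hat f(m,l)=\frac1{4\pi^2N}\int_0^{2\pi N}\!\!\int_0^{2\pi}f(x_c+iy,re^{i\theta})\,(re^{iy})^{-m}(re^{i\theta})^{-l}\,d\theta\,dy .$$

**Lemma 2.2.** *Given $\delta$ and $\varepsilon>0$, there are $c\in(0,r/e)$, integers $d,N_0\ge1$ and scalars $\gamma_0,\dots,\gamma_d$ with $|\gamma_0-1|\le\varepsilon$ and $|\gamma_1-1|\le2\varepsilon$ such that*
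$$\Big|\sum_{m+l\le d}\gamma_{m+l}\hat f(m,l)a^m\Big|\le1+2\varepsilon$$
*whenever $N\ge N_0$, $|a|\le1$, and $f$ is holomorphic on $\Sigma_a$ with $|f|\le1$.*

*Proof.* Let $G=\{\lambda:\operatorname{dist}(\lambda,[0,1])<\delta\}$, and let $\Gamma$ be the curve at distance $\delta/2$ from $[0,1]$. By Runge's theorem, $1/(\lambda-1)$ can be approximated uniformly on $\Gamma$ and its exterior by sums $\sum_{j=0}^d\gamma_j\lambda^{-j-1}$. By Cauchy's formula we may therefore choose $d\geq 1$ and the $\gamma_j$ so that
$$\Big|g(1)-\sum_{j\le d}\gamma_j\frac{g^{(j)}(0)}{j!}\Big|\le\varepsilon\|g\|_G\qquad(g\in H^\infty(G)).\tag{2.3}$$
Taking $g=1$ and $g=\lambda$ gives the bounds on $\gamma_0$ and $\gamma_1$.

Suppose no choice of $c$ and $N_0$ works. Then there are counterexamples $f_n$ with parameters $c_n\to0$, $N_n\to\infty$ and $a_n\to a$. Put
$$F_n(\omega,s)=\frac1{N_n}\sum_{q=0}^{N_n-1}f_n(\omega-\log c_n+2\pi iq,\,s).$$
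On each compact subset of $\{(\omega,s):(e^\omega,s)\in B_a\}$, these functions are eventually defined and bounded by one. There they also satisfy $|F_n(\omega+2\pi i,s)-F_n(\omega,s)|\le2/N_n$.

A subsequence therefore converges locally uniformly to $F(e^\omega,s)$, where $F$ is holomorphic on $B_a\setminus\{\xi=0\}$ and $|F|\le1$. By Riemann's theorem $F$ extends to $B_a$. Along the subsequence, $\hat f_n(m,l)$ tends to the coefficient of $\xi^ms^l$ in the Taylor series of $F$ at the origin. Now apply (2.3) to $g(\lambda)=F(\lambda a,\lambda)$. It shows that the sums in the statement converge to a number of modulus at most $1+\varepsilon$, which is a contradiction. ∎

By a *Riemann domain* we mean a Riemann surface $V$, possibly disconnected, together with a locally biholomorphic function $z:V\to\mathbb C$. Area on $V$ is pulled back by $z$. A point $b$ is *dyadic* if the real and imaginary parts of $z(b)$ are dyadic rationals. In the next two lemmas $\Omega$ is a relatively compact open subset of $V$. We write $\mathrm{ev}_v\in H^\infty(\Omega)^*$ for evaluation at $v$.

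**Lemma 2.3.** *Let $Q\subset\Omega$ be compact and let $\varepsilon>0$. There are dyadic points $b_1,\dots,b_p\in\Omega$ and holomorphic functions $h_1,\dots,h_p$ on $\Omega$ such that, for every $v\in Q$,*
$$\Big\|\mathrm{ev}_v-\sum_jh_j(v)\,\mathrm{ev}_{b_j}\Big\|\le\varepsilon\qquad\text{and}\qquad\min_j\|\mathrm{ev}_v-\mathrm{ev}_{b_j}\|\le\varepsilon.$$

*Proof.* Let $\mathcal B$ be the Bergman projection of $\Omega$. There is a constant $C$ such that $|\mathcal Bu|\le C\|u\|_2$ on $Q$ for all $u\in L^2(\Omega)$.

Given $\alpha>0$, choose a compact set $Q_1$ with $Q\subseteq Q_1\subset\Omega$ and $\operatorname{area}(\Omega\setminus Q_1)<\alpha^2$. The map $v\mapsto\mathrm{ev}_v$ is norm continuous. So we can partition $Q_1$ into Borel sets $S_1,\dots,S_p$ and find dyadic points $b_j$ with $\|\mathrm{ev}_v-\mathrm{ev}_{b_j}\|\le\alpha$ for $v\in S_j$. For $g\in H^\infty(\Omega)$ we then have
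$$\Big\|g-\sum_j g(b_j)1_{S_j}\Big\|_2\le\alpha\big(1+\operatorname{area}(\Omega)^{1/2}\big)\|g\|_\Omega .$$
Since $\mathcal Bg=g$, it suffices to take $\alpha$ small and $h_j=\mathcal B1_{S_j}$. ∎

The third lemma shows that small holes may be cut at the points of $\Lambda_\nu$. The holes are needed only for property (P). Put
$$\Omega^\nu=\{v\in\Omega:\operatorname{dist}(z(v),\Lambda_\nu)>16^{-\nu}\}.$$

**Lemma 2.4.** *Let $b_1,\dots,b_p\in\Omega$ be dyadic and let $\varepsilon>0$. For all large $\nu$, the points $b_j$ lie in $\Omega^\nu$ and the following holds. For every $g\in H^\infty(\Omega^\nu)$ there is $\tilde g\in H^\infty(\Omega)$ with $\|\tilde g\|\le\|g\|$ and $|g(b_j)-\tilde g(b_j)|\le\varepsilon\|g\|$ for all $j$.*

*Proof.* Choose smooth functions $0\le\psi_\nu\le1$ of $z$ that vanish near the closed disks of radius $16^{-\nu}$ about $\Lambda_\nu$ and equal one outside the doubled disks. There are $O(4^\nu)$ disks, so we can arrange $\int|\bar\partial\psi_\nu|=O(4^{-\nu})$. For large $\nu$, the doubled disks are at distance at least $2^{-\nu-1}$ from every $z(b_j)$.

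Suppose the conclusion fails for functions $g_\nu$ of norm one, along a sequence of values of $\nu$. Extend $u_\nu=\psi_\nu g_\nu$ by zero to a smooth function on $\Omega$. Pass to a subsequence with a weak-star limit $\tilde g$ in $L^\infty(\Omega)$. Since $\bar\partial u_\nu\to0$ in $L^1_{\rm loc}$, the limit is holomorphic, and $\|\tilde g\|\le1$.

Let $\chi$ be a cutoff function supported in a coordinate disk and equal to one near $b_j$. Then
$$g_\nu(b_j)=-\frac1\pi\int\frac{u_\nu\,\bar\partial\chi}{z-z(b_j)}\,dA-\frac1\pi\int\frac{\chi\,\bar\partial u_\nu}{z-z(b_j)}\,dA .$$
The first term tends to $\tilde g(b_j)$, and the second is $O(4^{-\nu}2^\nu)$. Hence $g_\nu(b_j)\to\tilde g(b_j)$ for each $j$, a contradiction. ∎

We can now set up the inductive step. Let $\mathcal P_k$ be the algebra of functions on $E_k$ that are polynomials in finitely many of the variables $\eta(e_j)$, $j>k$. For a compact set $Q\subset V$, let $\mathcal O(Q)$ be the space of germs of holomorphic functions on $Q$. Given a holomorphic map $\zeta:V\to\operatorname{sp}\{e_1^*,\dots,e_k^*\}$, define a seminorm on the algebraic tensor product $\mathcal O(Q)\otimes\mathcal P_k$ by
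$$\|F\|_{Q,\rho}=\sup\{|F(v,\eta)|:\ v\in Q,\ \eta\in E_k,\ \|\zeta(v)+\eta\|\le\rho\}.$$

Given a nonconstant polynomial $R$ and positive numbers $c$ and $M$, put
$$V'=\{(v,t)\in V\times\mathbb C:e^t=R(z(v))\},\qquad \xi=ce^{-t/M},\qquad\zeta'=\zeta+\xi e_{k+1}^*.\tag{2.4}$$
Then $V'$ is again a Riemann domain. Seminorms over $V'$ are formed with $\zeta'$ and $E_{k+1}$. A function $G$ of $(v,\eta)$ with $\eta\in E_k$ lifts to
$$G'(v,t,\eta)=G(v,\ \xi e_{k+1}^*+\eta),\qquad \eta\in E_{k+1}.$$

**Proposition 2.5.** *Let $0<\rho<\rho'<1$ and $0<\varepsilon<1$. Let $Q\subset V$ be a compact set on which $\|\zeta\|\le\rho$, and let $U$ be an open neighborhood of $Q$. Then one can find an arbitrarily large integer $\nu$, data $R,c,M$ as in (2.4) with $R=0$ on $\Lambda_\nu$, a compact set*
$$Q'\subseteq\{(v,t)\in V':\ v\in U,\ \operatorname{dist}(z(v),\Lambda_\nu)\ge16^{-\nu},\ \|\zeta'(v,t)\|\le\rho'\},$$
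*and a linear map $\mathcal E:\mathcal O(Q')\otimes\mathcal P_{k+1}\to\mathcal O(Q)\otimes\mathcal P_k$ with the following properties.*

*(a) $\|\mathcal EF\|_{Q,\rho}\le(1+\varepsilon)\|F\|_{Q',\rho'}$ for every $F$.*

*(b) If $G(v,\eta)=g(v)+\eta(x)$ with $g\in H^\infty(U)$ and $x\in X_0$, then $\|\mathcal EG'-G\|_{Q,\rho}\le\varepsilon(\|g\|_U+\|x\|)$.*

*Proof.* The order of the choices is important. Put $\delta=(\rho'-\rho)/6$, $r=\delta/2$ and $\varepsilon_1=\varepsilon/10$. Let $\Omega$ be a relatively compact neighborhood of $Q$ with $\overline\Omega\subset U$, on which $\|\zeta\|<\rho+\delta$.

1. Apply Lemma 2.2 with $\delta$ and $\varepsilon_1$ to obtain $c,d,N_0$ and the $\gamma_j$. Put
$$C_1=\sum_{m+l\le d}|\gamma_{m+l}|c^{-m}r^{-l},\qquad\varepsilon_2=\min\{\delta,\ \varepsilon_1,\ \varepsilon_1/C_1\}.$$
2. Apply Lemma 2.3 with $\varepsilon_2$ to obtain the $b_j$ and $h_j$. Put $C_2=1+\max_Q\sum_j|h_j|$ and $\varepsilon_3=\varepsilon_2/C_2$.
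3. Choose $\nu$ as in Lemma 2.4, with $\varepsilon_3$ in place of $\varepsilon$. Let $R$ have a simple zero at each point of $\Lambda_\nu\cup\{z(b_1),\dots,z(b_p)\}$ and no other zeros. This fixes $V'$.
4. Choose $N\ge N_0$ with $x_c/(\pi N)\le\varepsilon_3$.

It remains to choose $M$, which will be a large integer.

Since $R\circ z$ has a simple zero at $b_j$, there are $r_0\in(0,1)$ and holomorphic maps $v_j:\{|u|<2r_0\}\to\Omega^\nu$ such that
$$v_j(0)=b_j,\qquad R(z(v_j(u)))=u,\qquad\|\zeta(v_j(u))-\zeta(b_j)\|\le\delta .$$
Take $M$ so large that $\omega_M=M^{-1}\log(1/r_0)<1$. The vertical piece of $V'$ over $b_j$ is parametrized by
$$p_j(\omega)=\big(v_j(e^{-M\omega}),\,-M\omega\big),\qquad\operatorname{Re}\omega\ge\omega_M,$$
and $\xi(p_j(\omega))=ce^\omega$. Put $T=M(\log(2/c)+4\pi N)$ and
$$\begin{aligned}Q'&=\{(v,t)\in V':\ v\in\overline\Omega,\ \operatorname{dist}(z(v),\Lambda_\nu)\ge16^{-\nu},\ |t|\le T,\ \|\zeta'\|\le\rho'\},\\ W_M&=\{(v,t)\in V':\ v\in\Omega^\nu,\ |t|<T,\ |\xi|<\delta\}.\end{aligned}$$
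The set $Q'$ is compact. It contains the open set $W_M$, because $\|\zeta'\|\le\rho+3\delta$ on $W_M$. The map $p_j$ takes the rectangle $\omega_M\le\operatorname{Re}\omega\le x_c$, $0\le\operatorname{Im}\omega\le2\pi N$ into $W_M$. So for $f$ holomorphic on $W_M$ we may define
$$L_{j,m}(f)=\frac1{2\pi N}\int_0^{2\pi N}(f\xi^{-m})\big(p_j(x_c+iy)\big)\,dy .$$

**Claim.** *The following holds for all large $M$. If $0\le m\le d$ and $f$ is holomorphic on $W_M$ with $|f|\le1$, then there is $g\in H^\infty(\Omega^\nu)$ with $\|g\|\le c^{-m}$ and $|L_{j,m}(f)-g(b_j)|\le2\varepsilon_3c^{-m}$ for all $j$.*

Suppose not. Then there are counterexamples $f_M$, all with the same $m$, for a sequence $M\to\infty$. Average over the horizontal sheets by putting
$$q_M(v,t)=\frac1{MN}\sum_{n=0}^{MN-1}(f_M\xi^{-m})(v,t-2\pi in).$$
Consider a compact subset of $\{(v,t)\in V':v\in\Omega^\nu\}$. On it $|\xi|\to c$ uniformly, and $q_M$ is defined for large $M$. Moreover $|q_M|\le c^{-m}+o(1)$ and $q_M(v,t-2\pi i)-q_M(v,t)\to0$ there.

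A subsequence therefore converges locally uniformly to a function $g$ of $v$ alone. This function is holomorphic on $\Omega^\nu\setminus\{R\circ z=0\}$ and bounded by $c^{-m}$, so it extends to $\Omega^\nu$.

Let $I_{j,M}$ be the integral defining $L_{j,m}(f_M)$, with $x_c$ replaced by $\omega_M$. Substituting $My=\theta+2\pi n$, we find that along the subsequence
$$I_{j,M}=\frac1{2\pi}\int_0^{2\pi}q_M\big(v_j(r_0e^{-i\theta}),\ \log r_0-i\theta\big)\,d\theta\ \longrightarrow\ \frac1{2\pi}\int_0^{2\pi}g\big(v_j(r_0e^{-i\theta})\big)\,d\theta=g(b_j).$$
On the rectangle above we have $|(f_M\xi^{-m})\circ p_j|\le c^{-m}$. Cauchy's theorem then gives
$$|L_{j,m}(f_M)-I_{j,M}|\le\frac{2x_c\,c^{-m}}{2\pi N}\le\varepsilon_3c^{-m}.$$
So $f_M$ is not a counterexample for large $M$ in the subsequence. This proves the claim.

Fix such an $M$. For $v_0\in Q$, choose an index $j_0$ with $\|\mathrm{ev}_{v_0}-\mathrm{ev}_{b_{j_0}}\|\le\varepsilon_2$. Let $f$ and $m$ be as in the claim. By the claim and Lemma 2.4, there is $\tilde g\in H^\infty(\Omega)$ with $\|\tilde g\|\le c^{-m}$ and $|L_{j,m}(f)-\tilde g(b_j)|\le3\varepsilon_3c^{-m}$ for all $j$. Applying Lemma 2.3 to $\tilde g$ gives
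$$\Big|\sum_jh_j(v_0)L_{j,m}(f)-L_{j_0,m}(f)\Big|\le(2\varepsilon_2+3C_2\varepsilon_3)c^{-m}=5\varepsilon_2c^{-m}.\tag{2.5}$$

We now define $\mathcal E$. For $F\in\mathcal O(Q')\otimes\mathcal P_{k+1}$, let $F_l$ be the part of $F$ that is homogeneous of degree $l$ in $\eta$. For $v\in\Omega$, $a\in\mathbb C$ and $\eta\in E_{k+1}$, put
$$\mathcal EF(v,\ ae_{k+1}^*+\eta)=\sum_jh_j(v)\sum_{m+l\le d}\gamma_{m+l}\,a^m\,L_{j,m}\big(F_l(\cdot,\eta)\big).$$

To prove (a), suppose $\|F\|_{Q',\rho'}\le1$. Let $v_0\in Q$ and $\eta_0=ae_{k+1}^*+\eta$ satisfy $\|\zeta(v_0)+\eta_0\|\le\rho$. Then $|a|\le1$, and $\|\eta\|\le2$ by (2.1).

On $W_M$ we have $\|\zeta'+s\eta\|\le\rho+4\delta$ for $|s|\le r$. Cauchy's estimate therefore gives $|F_l(\cdot,\eta)|\le r^{-l}$ on $W_M$. By (2.5),
$$\Big|\mathcal EF(v_0,\eta_0)-\sum_{m+l\le d}\gamma_{m+l}a^mL_{j_0,m}\big(F_l(\cdot,\eta)\big)\Big|\le5\varepsilon_2C_1\le5\varepsilon_1.\tag{2.6}$$

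Next let $(\omega,s)\in\Sigma_a$, and write $p_{j_0}(\omega)=(v,t)$. Then $v\in\Omega^\nu$ and $|t|\le T$. Since $\|\zeta\|<1$ on $\Omega$, we have $\|\zeta(b_{j_0})-\zeta(v_0)\|\le\varepsilon_2$, and hence $\|\zeta(v)-\zeta(v_0)\|\le2\delta$. By convexity, $\|\zeta(v_0)+\lambda\eta_0\|\le\rho$ for $0\le\lambda\le1$. Since $(ce^\omega,s)\in B_a$, it follows that
$$\|\zeta'(v,t)+s\eta\|\le\rho+2\delta+2\delta+2\delta=\rho'.$$
By (2.1), the point $(v,t)$ lies in $Q'$. Thus $f(\omega,s)=F(p_{j_0}(\omega),s\eta)$ is holomorphic and bounded by one on $\Sigma_a$. Its coefficients are $\hat f(m,l)=L_{j_0,m}(F_l(\cdot,\eta))$. Lemma 2.2 and (2.6) now give $|\mathcal EF(v_0,\eta_0)|\le1+7\varepsilon_1$, which proves (a).

For (b), note that $g\circ v_j$ is a power series in $u=(c/\xi)^M$. Hence $L_{j,0}(g)=g(b_j)$ and $L_{j,m}(g)=0$ for $m\ge1$. Also, $L_{j,m}(\xi)$ equals $1$ for $m=1$ and $0$ otherwise. Therefore
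$$\mathcal EG'(v,\eta_0)=\gamma_0\sum_jh_j(v)g(b_j)+\gamma_1\,\eta_0(x)\sum_jh_j(v).$$
If $v\in Q$ and $\|\zeta(v)+\eta_0\|\le\rho$, then $\|\eta_0\|\le2$. By Lemmas 2.2 and 2.3, the right side then differs from $G(v,\eta_0)$ by at most $3\varepsilon_1\|g\|_U+10\varepsilon_1\|x\|$. ∎

*Proof of Theorem 2.1.* Choose $\alpha\in(0,1)$ with $(1+\alpha)/(1-\alpha)\le1+\varepsilon$. Choose $0<\rho_0<\rho_1<\dots<1$ and $\varepsilon_k\in(0,1)$ so that
$$C:=\rho_0^{-1}\prod_{k\ge0}(1+\varepsilon_k)\le1+\alpha,\qquad 2C\sum_{k\geq 0}\varepsilon_k\le\alpha .$$
Once the data with indices up to $k$ have been chosen, put
$$V_k=\{(z,t_1,\dots,t_k):e^{t_j}=R_j(z)\text{ for }j\le k\},\qquad\zeta_k=\sum_{j\le k}c_je^{-t_j/M_j}e_j^* .$$
Let $K_k\subset V_k$ be the compact set defined by $|z|\le1$ and the conditions (2.2) with indices up to $k$. Let $U_k$ be the open set where all these inequalities are strict. We construct compact sets $Q_k\subset U_k$ on which $\|\zeta_k\|\le\rho_k$, and linear maps $\Pi_k:\mathcal O(Q_k)\otimes\mathcal P_k\to X$.

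Begin with $V_0=\mathbb C$, $\zeta_0=0$ and $Q_0=\{0\}$. The linear part of $F(0,\cdot)$ has the form $\eta\mapsto\eta(x)$ for a unique $x\in X_0$, and we set $\Pi_0F=x$. Cauchy's estimate gives $\|\Pi_0F\|\le\rho_0^{-1}\|F\|_{Q_0,\rho_0}$.

At stage $k$, apply Proposition 2.5 to $V_k,\zeta_k,Q_k,U_k$, with the numbers $\rho_k,\rho_{k+1},\varepsilon_k$. This gives $\nu_{k+1}>k$, the data $R_{k+1},c_{k+1},M_{k+1}$, a set $Q_{k+1}$ and a map $\mathcal E_k$. Take $T_{k+1}$ larger than $|t_{k+1}|$ on $Q_{k+1}$, so that $Q_{k+1}\subset U_{k+1}$. Put $\Pi_{k+1}=\Pi_k\mathcal E_k$. By part (a),
$$\|\Pi_kF\|\le C\|F\|_{Q_k,\rho_k}\qquad\text{for all }k.\tag{2.7}$$

Let $f$ be an entire function of $(z,t_1,\dots,t_j)$. For $k\ge j$, regard it as an element of $\mathcal O(Q_k)\otimes\mathcal P_k$ that does not depend on $\eta$. Part (b) gives
$$\|\Pi_{k+1}f-\Pi_kf\|\le C\varepsilon_k\|f\|_{K_j},$$
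so $\Pi^0f=\lim_k\Pi_kf$ exists. The set $Y$ is the inverse limit of the compact sets $K_k$, and therefore $\|f\|_{K_k}\to\|f\|_Y$. By (2.7), $\|\Pi^0f\|\le C\|f\|_Y$. Hence $\Pi^0$ defines an operator $A\to X$ of norm at most $C$.

For $x\in X_0$ put
$$Jx=\sum_je_j^*(x)\,c_je^{-t_j/M_j}.$$
By (2.2), $J$ extends to a contraction $X\to A$. The functions $G_k(v,\eta)=(\zeta_k(v)+\eta)(x)$ satisfy $G_k'=G_{k+1}$ and $\Pi_0G_0=x$. For large $k$ we have $G_k=Jx$. Part (b) gives $\|\Pi_{k+1}G_{k+1}-\Pi_kG_k\|\le2C\varepsilon_k\|x\|$, so $\|\Pi^0J-I\|\le\alpha$. The operator $\Pi=(\Pi^0J)^{-1}\Pi^0$ has the required properties. ∎

## 3. Smooth Pseudoconvex Domains

We now prove the main result. A domain $D$ is *strictly starlike* if $s\overline D\subset D$ for $0\le s<1$.

**Theorem 3.1.** *Let $X$ be a Banach space with a monotone basis, and let $\varepsilon>0$. There are a bounded pseudoconvex domain $D\subset\mathbb C^2$ with $C^\infty$ boundary and a compact set $Z\subset\partial D$ such that the following hold.*

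*(a) There are operators $J:X\to A(D)$ and $\Pi:A(D)\to X$ with $\Pi J=I$, $\|J\|\le1$ and $\|\Pi\|\le1+\varepsilon$.*

*(b) $D$ is strictly starlike, $\overline D$ is polynomially convex, and $A(D)=P(\overline D)$.*

*(c) $Z$ is a peak set for $A(D)$ of Hausdorff dimension at most two, and every point of $\partial D\setminus Z$ is strictly pseudoconvex.*

*(d) $D$ has property (P).*

We use two standard theorems. The first combines results of Glicksberg and Hirsberg; see [12, Section II.12] and [13, Section V.4].

**Theorem 3.2.** *Let $A$ be a uniform algebra on a compact metric space, and let $Z$ be a closed set such that $\mu|_Z\in A^\perp$ for every $\mu\in A^\perp$. Then $Z$ is a peak set, and $I_Z=\{f\in A:f|_Z=0\}$ is an $M$-ideal. Moreover $A|_Z$ is closed in $C(Z)$, and restriction identifies $A/I_Z$ isometrically with $A|_Z$.*

**Theorem 3.3** (Ando [1], Choi and Effros [7]; see [13, Theorem II.2.1]). *Let $I$ be an $M$-ideal in a Banach space $A$, and let $X$ be separable with the metric approximation property. Then every contraction $X\to A/I$ lifts to a contraction $X\to A$.*

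Normalize the basis of $X$, and take $Y$, $A$ and the other data from Theorem 2.1. Let $\chi_k$ be a smooth convex nondecreasing function that is constant near $-\infty$ and satisfies $\chi_k(x)=x$ for $x\ge-T_k-1$. Then
$$\varphi_k=\chi_k(\log|R_k|)$$
is smooth and subharmonic on $\mathbb C$, and $\varphi_k\ge\log|R_k|$. Equality holds near $z(Y)$, because $|R_k(z)|\ge e^{-T_k}$ on $Y$.

Let $\theta>0$ be a small absolute constant, to be fixed below. We choose integers $1=n_0<n_1<\cdots$, each dividing the next, so large that
$$\frac{n_{k-1}}{n_k}\Big(T_k+\sup_{|z|\le2}|\varphi_k|\Big)\le2^{-k-2},\qquad\frac{\|\varphi_k\|_{C^k(|z|\le k+2)}}{n_k}\le\theta2^{-k}.\tag{3.1}$$
One further largeness condition is imposed in the next proof. Put
$$\varphi=\sum_{k\ge1}\frac{\varphi_k}{n_k},\qquad w=\exp\Big(-\sum_{k\ge1}\frac{t_k}{n_k}\Big)\in A,\qquad Z=(z,w)(Y)\subset\mathbb C^2 .$$
The function $\varphi$ is smooth and subharmonic on $\mathbb C$, and $|w|=e^{-\varphi(z)}$ on $Z$. The polynomials
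$$\tau_k(z,w)=w^{n_k}\prod_{j\le k}R_j(z)^{n_k/n_j}\qquad(k\ge0)$$
will recover the logarithms from $z$ and $w$. They will also serve as approximate peak functions.

**Lemma 3.4.** *The map $(z,w)$ is a homeomorphism of $Y$ onto $Z$ that identifies $A$ with $P(Z)$. The set $Z$ is polynomially convex, and $\tau_k\to1$ uniformly on $Z$. If the $n_k$ grow fast enough, then $\dim_HZ\le2$.*

*Proof.* On $Y$ we have
$$\tau_k=e^{-s_k},\qquad\text{where}\quad s_k=n_k\sum_{j>k}\frac{t_j}{n_j}\quad\text{and}\quad|s_k|\le2^{-k-2}\tag{3.2}$$
by (3.1). Thus $|\tau_k-1|\le1/2$ and $\tau_k\to1$ uniformly. It also follows that $s_k=-\operatorname{Log}\tau_k$ lies in the closed algebra generated by $z$ and $w$. Since
$$t_k=\frac{n_k}{n_{k-1}}s_{k-1}-s_k,$$
the functions $z$ and $w$ generate $A$. This proves the first assertion.

Let $\phi$ be a character of $A$. The point $(\phi(z),\phi(t_1),\dots)$ satisfies the equations in (2.2) and the bounds on $|z|$ and $|t_k|$. It satisfies the norm condition because $|\phi(Jx)|\le\|x\|$ for $x\in X_0$, where $J$ is the operator constructed in Section 2. For $a\in\Lambda_{\nu_k}$, the function
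$$\frac1{z-a}=e^{-t_k}\,\frac{R_k(z)}{z-a}$$
belongs to $A$ and has norm at most $2\cdot16^{\nu_k}$. This gives the distance condition. So $\phi$ is evaluation at a point of $Y$, and $Z$ is polynomially convex.

Finally, let $Z_k$ be the image of $K_k$ under the map $(z,\exp(-\sum_{j\le k}t_j/n_j))$. This is a smooth image of a compact subset of a real surface. Hence there is a constant $C_k$, depending only on choices already made when $n_k$ is fixed, such that $Z_k$ can be covered by $C_k\beta^{-2}$ balls of radius $\beta$ for every $\beta\in(0,1)$.

Choose $\beta_k\in(0,1/k)$ with $C_k\beta_k^{1/k}\le1/k$, and require $T_j/n_j\le2^{-j}\beta_k$ for all $j>k$. Every point of $Z$ is then within $2\beta_k$ of $Z_k$. So $Z$ is covered by $C_k\beta_k^{-2}$ balls of radius $3\beta_k$. For each $\alpha>0$ we have $C_k\beta_k^{-2}(3\beta_k)^{2+\alpha}\to0$, and therefore $\dim_HZ\le2$. ∎

*Proof of Theorem 3.1.* Fix a smooth convex function $\kappa$ on $\mathbb R$ that vanishes on $(-\infty,1]$, is positive on $(1,\infty)$, and has $\kappa(4)=2$. Let $\Delta$ be the closed bidisk of radius $2$.

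Since $Z$ is polynomially convex, there is a smooth plurisubharmonic function $\sigma\ge0$ on $\mathbb C^2$ that vanishes exactly on $Z$ and is strictly plurisubharmonic off $Z$. We recall the standard construction. For each $p\notin Z$ choose a polynomial $q$ with $|q|\le1/2$ on $Z$ and $|q(p)|\ge2$. For small $\alpha>0$, the function $\kappa(|q|^2+\alpha|z|^2+\alpha|w|^2)$ is plurisubharmonic and vanishes on $Z$. Near $p$ it is positive and strictly plurisubharmonic. Add countably many such functions with sufficiently small positive coefficients. We normalize so that $\|\sigma\|_{C^1(\Delta)}\le1$.

Define
$$\Psi(z,w)=|w|^2e^{2\varphi(z)}+\kappa(|z|^2)+\theta\sigma(z,w)-1,\qquad D=\{\Psi<0\}.$$
The function $\Psi$ is smooth and plurisubharmonic on $\mathbb C^2$, and it is strictly plurisubharmonic off $Z$. It vanishes on $Z$.

*Proof of (b).* For small $\theta$, the set $\{\Psi\le0\}$ lies in the interior of $\Delta$. On $\Delta$, the function $\Psi$ differs by $O(\theta)$ in the $C^1$ norm from the convex function $\Psi_0=|w|^2+\kappa(|z|^2)-1$. Convexity gives $p\cdot\nabla\Psi_0(p)\ge\Psi_0(p)+1$. We fix $\theta$ so small that $\Psi(0)<0$ and
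$$p\cdot\nabla\Psi(p)\ge\Psi(p)+\tfrac12\qquad(p\in\Delta).\tag{3.3}$$
Every ray from the origin then meets $\{\Psi=0\}$ exactly once, and transversally. So $D$ is a bounded, strictly starlike, pseudoconvex domain with $C^\infty$ boundary, and $\overline D=\{\Psi\le0\}$.

Polynomial hulls agree with hulls taken with respect to plurisubharmonic functions on $\mathbb C^2$ [14, Theorem 4.3.4]. Hence $\overline D$ is polynomially convex. If $f\in A(D)$, the dilates $f(s\,\cdot)$ are holomorphic near $\overline D$ and converge uniformly to $f$ as $s\uparrow1$. The Oka–Weil theorem gives $A(D)=P(\overline D)$.

*Proof of (c).* We have seen that $Z\subset\partial D$, that $\dim_HZ\le2$, and that $\Psi$ is strictly plurisubharmonic off $Z$. On $\overline D$ we have $|w|^2e^{2\varphi}\le1-\theta\sigma$. Using $\log|R_j|\le\varphi_j$ and (3.1), we obtain
$$|\tau_k|\le(|w|e^{\varphi})^{n_k}\exp\Big(-n_k\sum_{j>k}\frac{\varphi_j}{n_j}\Big)\le2(1-\theta\sigma)^{n_k/2}\qquad\text{on }\overline D .$$
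Together with Lemma 3.4, this shows that $\tau_k$ converges boundedly and pointwise on $\overline D$ to the indicator function of $Z$. If $\mu\in A(D)^\perp$, then $\tau_k\mu\in A(D)^\perp$, and hence $\mu|_Z\in A(D)^\perp$. By Theorem 3.2, $Z$ is a peak set.

*Proof of (a).* By (b), Theorem 3.2 and Lemma 3.4, we have isometric identifications
$$A(D)/I_Z=A(D)|_Z=P(Z)=A.$$
A space with a monotone basis has the metric approximation property. So by Theorem 3.3, the contraction $X\to A$ of Theorem 2.1 lifts to a contraction $J:X\to A(D)$. For $\Pi$ we take restriction to $Z$, followed by the operator $A\to X$ of Theorem 2.1.

*Proof of (d).* Let $H$ be a Green function of the torus $\mathbb C/\mathbb Z[i]$, regarded as a periodic function on $\mathbb C$. Off the lattice its Laplacian equals $1$. After adding a constant we have $H\ge0$, and $H(x)=\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$. By the distance condition in (2.2), there is an absolute constant $C$ such that
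$$u_k(z)=\frac{H\big(2^{\nu_k}z-\frac{1+i}2\big)}{C\nu_k}$$
is smooth near $z(Z)$ and takes values in $[0,1]$ there. Its Laplacian is $4^{\nu_k}/(C\nu_k)$.

The function $u=u_k+|\tau_k-1|^2$ takes values in $[0,2]$ near $Z$. At a point of $Z$, its complex Hessian in the direction $(\alpha,\beta)$ equals
$$\frac{4^{\nu_k}}{4C\nu_k}|\alpha|^2+n_k^2|\tau_k|^2\Big|\frac\beta w+b_k\alpha\Big|^2,\qquad b_k=\sum_{j\le k}\frac{R_j'}{n_jR_j}=2\sum_{j\le k}\frac{\partial_z\varphi_j}{n_j}.$$
By (3.1) the functions $b_k$ are uniformly bounded on $Z$. Also $|\tau_k|\ge1/2$ and $|w|\le2$ there. So the least eigenvalue of this Hessian tends to infinity with $k$, uniformly on $Z$.

Given $L$, fix $k$ so that the Hessian of $u$ exceeds $4L$ near $Z$. Multiply $u$ by a cutoff function equal to one near $Z$, so that it becomes smooth on $\mathbb C^2$ with values in $[0,2]$. For large $B$, the function $u+e^{B\Psi}$ has complex Hessian at least $4L$ on all of $\partial D$, because $\Psi$ is plurisubharmonic everywhere and strictly so off $Z$. It takes values in $[0,4]$ near $\partial D$. Dividing by four proves (d). ∎

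## 4. The Universal Space

Pełczyński [20], [21] constructed a Banach space $\mathbf B$ with a basis such that every separable space with the bounded approximation property is isomorphic to a complemented subspace of $\mathbf B$; see also [16] and [17, Theorems 1.e.13 and 2.d.10]. Following [23], a *separable distortion of an $L^1$-space* is the direct sum of an $L^1$-space and a separable space.

**Theorem 4.1.** *For each $n\ge2$ there is a bounded pseudoconvex domain $D\subset\mathbb C^n$ with $C^\infty$ boundary for which the following hold.*

*(a) $A(D)$ is isomorphic to $\mathbf B$. In particular, it has a basis and contains a complemented copy of every separable space with the bounded approximation property.*

*(b) $A(D)$ has neither the Pełczyński property nor the Dunford–Pettis property.*

*(c) $A(D)^*$ is not weakly sequentially complete and does not embed in a separable distortion of an $L^1$-space.*

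*(d) $A(D)$ is not isomorphic to a quotient of a tight subspace of any $C(K)$.*

*For $n=2$, the domain also has properties (b), (c) and (d) of Theorem 3.1.*

We first record an approximation lemma.

**Lemma 4.2.** *If $D\subset\mathbb C^n$ is bounded and strictly starlike, then $A(D)$ has the metric approximation property.*

*Proof.* The dilations $f\mapsto f(s\,\cdot)$ are contractions of $A(D)$ that converge strongly to the identity as $s\uparrow1$. For $s<1$, the dilation factors as the inclusion of $A(D)$ in the Bergman space, followed by a compact operator from that Hilbert space into $A(D)$. It is therefore a norm limit of finite rank operators. ∎

*Proof of Theorem 4.1.* Renorm $\mathbf B$ so that its basis is monotone, and let $D_2=\{\Psi<0\}$ be the domain given by Theorem 3.1 for $X=\mathbf B$. For $n>2$ put
$$D_n=\{(z,w,z')\in\mathbb C^2\times\mathbb C^{n-2}:\ \Psi(z,w)+|z'|^2<0\}.$$
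This domain is bounded and pseudoconvex. By (3.3) it is strictly starlike and has smooth boundary. Restriction to $z'=0$ identifies $A(D_2)$ with a complemented subspace of $A(D_n)$. Thus for $D=D_n$, $n\ge2$, the space $\mathbf B$ is complemented in $A(D)$. By Lemma 4.2, $A(D)$ is also isomorphic to a complemented subspace of $\mathbf B$.

We now use the decomposition method. The space $W=\ell^2(\mathbf B)$ has the bounded approximation property and satisfies $W\cong\ell^2(W)$. If $S$ denotes either $A(D)$ or $\mathbf B$, then each of $S$ and $W$ is isomorphic to a complemented subspace of the other. Hence $S\cong S\oplus W\cong W$, which proves (a).

Complemented copies of $\ell^1$ and $\ell^2$ give (b). The first of them also puts a copy of $\ell^\infty$ in $A(D)^*$. Every operator from $\ell^\infty$ into an $L^1$-space or a separable space is weakly compact, so (c) follows. Tight subspaces have the Pełczyński property [23], and this property passes to quotients. So (d) follows from (b). ∎

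By Lemma 4.2, a separable space is complemented in $A(D)$ for some bounded strictly starlike domain only if it has the bounded approximation property. Theorem 4.1 therefore describes exactly which spaces occur for such domains. We do not know whether $A(D)$ can fail the approximation property on a smoothly bounded pseudoconvex domain that is not starlike.

## 5. A Note on the Weakly Pseudoconvex Set

Complex dimension two is the least possible, by the planar results of [8] and [22]. We close by observing that the Hausdorff dimension in Theorem 3.1(c) is also the least possible.

Let $D\subset\mathbb C^n$ be a bounded pseudoconvex domain with $C^\infty$ boundary, and let $W$ be the set of boundary points that are not strictly pseudoconvex. We use the following theorem of Beatrous [2]. For each neighborhood $N$ of $W$ there are $\alpha>0$ and $C$ with this property: every bounded smooth $\bar\partial$-closed $(0,1)$-form $\omega$ on $D$ that vanishes on $N\cap D$ equals $\bar\partial u$ for some $u$ with $\|u\|_{C^\alpha(\overline D)}\le C\|\omega\|_\infty$. The next result is a direct consequence of this theorem and the method of [10].

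**Proposition 5.1.** *If $W$ has two-dimensional Hausdorff measure zero, then $A(D)$ is strongly tight. It therefore has the Pełczyński and Dunford–Pettis properties.*

*Proof.* Let $g$ be smooth on $\mathbb C^n$ and holomorphic near $W$. For $f$ in the unit ball of $A(D)$, solve $\bar\partial u=f\,\bar\partial g$ by Beatrous's theorem. Then $fg-u\in A(D)$, and the functions $u$ form a relatively compact subset of $C(\overline D)$. So $S_g$ is compact.

Each coordinate projection of $W$ has area zero. By the Hartogs–Rosenthal theorem, $\bar z_j$ is a uniform limit on $W$ of functions holomorphic near $W$. Patching these functions to $\bar z_j$ with cutoff functions, we see that $\bar z_j$ is a uniform limit on $\overline D$ of functions $g$ as above.

The set of $g\in C(\overline D)$ for which $S_g$ is compact is a closed subalgebra [23, Section 4]. It contains $1$ and every $z_j$ and $\bar z_j$, so it equals $C(\overline D)$. The last assertion follows from [23] and [5]. ∎

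In particular, for the domain of Theorem 4.1 in $\mathbb C^2$, the weakly pseudoconvex points form a set of Hausdorff dimension exactly two.
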